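\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\sH}{\mathsf H}
\newcommand{\ii}{\mathbf i}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\title[Wall-crossing without gluing]{Wall-Crossing without Gluing and the Monodromy of GLSM Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a wall-crossing formula for the perturbed gauged Witten equation that holds in complex bordism, in every virtual dimension, and along every path of regular perturbations. The proof uses no gluing and rests on the fact that all solitons are BPS. For homogeneous polynomials we solve the formula: the virtual classes for all perturbations are intersections with a single compact cycle. It follows that the broad correlation functions defined by Tian and Xu vanish in this case, and the cycle provides a replacement for them.
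\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Witten's gauged linear $\sigma$-model (GLSM) \cite{Wi} interpolates between a Landau--Ginzburg model and the $\sigma$-model of a hypersurface. One analytic way to reach its broad states is to perturb the superpotential to a Morse function. The moduli spaces then jump whenever two critical values acquire the same imaginary part. For finite gauge groups, Fan--Jarvis--Ruan \cite{FJR} described the jump of the rational virtual cycle in their quantum Picard--Lefschetz theorem.

For gauge group $U(1)$ and superpotentials $W=pQ$, Tian and Xu developed the analysis in \cite{TX1}, defined correlation functions in \cite{TX2,TX3}, and proved a wall-crossing formula in \cite{TX4}. Other constructions, such as \cite{TX5,FK}, do not use these perturbations. To our knowledge \cite[Theorem 1.1]{TX4} is still the strongest result on this problem.

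That theorem concerns the numbers attached to moduli spaces of virtual dimension zero. The perturbation moves at one marking and crosses one wall transversally, with a single pair of critical values aligned. The proof glues both BPS and non-BPS solitons, and it requires the perturbation to be small \cite[Lemma 4.12]{TX4}. Here we remove these restrictions and, for projective hypersurfaces, solve the resulting relations.

\subsection{Main results}

We keep the standing hypotheses of \cite{TX1,TX4}; see Section \ref{sec3}. Thus $Q:X\to\C$ is homogeneous of degree $r$ with one critical point, and $\tilde X=\C\times X$. A perturbation $P=(a,F)$ at a broad marking with monodromy $\gamma$ replaces $W$ by
\[
W_P(p,x)=p\,(Q(x)-a)+F(x).
\]
Let $\tilde X_\gamma$ be the fixed locus of $\gamma$ and $\ell_\gamma$ its complex dimension. The groups
\[
\sH_P=H_{\ell_\gamma}\big(\tilde X_\gamma,\{\re W_P\ll0\};\Z\big)
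\]
form a local system over the regular perturbations. If $P$ is strongly regular, $\sH_P$ has a basis of thimbles $\Delta_\kappa$, the oriented unstable manifolds of the critical points $\kappa$.

Fix a smooth rigidified $r$-spin curve with $b\ge1$ broad markings and any number of narrow ones. Fix an equivariant curve class $B$. Let $\mc B$ be the space of configurations of class $B$ modulo gauge, and let $d$ be the virtual dimension. For strongly regular $P=(P_1,\dots,P_b)$ and critical points $\kappa=(\kappa_1,\dots,\kappa_b)$, we associate to the moduli space a complex bordism class $[\mc M_P(\kappa)]\in MU_d(\mc B)$. When $d=0$ its degree is the virtual cardinality $\#\mc M_P(\kappa)$. Put
\[
\Psi(P)=\sum_\kappa[\mc M_P(\kappa)]\otimes\Delta_{\kappa_1}\otimes\dots\otimes\Delta_{\kappa_b}
\in MU_d(\mc B)\otimes\sH_{P_1}\otimes\dots\otimes\sH_{P_b}.
\]

\begin{thm}\label{thmA}
Let $P^0$ and $P^1$ be strongly regular. Parallel transport along any path of regular perturbations from $P^0$ to $P^1$ sends $\Psi(P^0)$ to $\Psi(P^1)$. In other words, if transport at the $i$-th marking sends $\Delta_\upsilon$ to $\sum_\kappa n_i(\upsilon,\kappa)\Delta_\kappa$, then
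\[
[\mc M_{P^1}(\kappa_1,\dots,\kappa_b)]
=\sum_{\upsilon_1,\dots,\upsilon_b}\ \prod_{i=1}^b n_i(\upsilon_i,\kappa_i)\;[\mc M_{P^0}(\upsilon_1,\dots,\upsilon_b)]
\quad\text{in }MU_d(\mc B).
\]
\end{thm}

For the paths allowed in \cite{TX4}, the classical Picard--Lefschetz formula says that transport differs from the identity in one entry, the signed number of BPS solitons. The case $d=0$ is then the formula of \cite{TX4}. For $d>0$ we obtain the same formula with insertions from the integral cohomology or the $K$-theory of $\mc B$.

It matters that several pairs may align at once. If $Q$ is a homogeneous polynomial and $F$ is linear, the critical values form regular $r$-gons. For $r\ge4$, a horizontal side always comes with a second horizontal chord, so the quintic has walls on which the single-pair assumption holds nowhere.

The analytic reason behind Theorem \ref{thmA} is the following.

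\begin{thm}\label{thmB}
For a perturbation of any size, every soliton is a BPS soliton.
\end{thm}

Applied to loops, Theorem \ref{thmA} says that $\Psi(P)$ is invariant under monodromy. In the main example we determine all invariant vectors. Write $Q^a=Q^{-1}(a)$. Critical points of $W_P$ correspond to those of $F|_{Q^a}$. Let $\nabla_\kappa\subset Q^a$ be the stable manifold of $\kappa$ for the negative gradient flow of $\re F$, oriented dually to the thimble.

\begin{thm}\label{thmC}
Let $Q$ be a homogeneous polynomial of degree $r\ge3$ on $X=\C^n$, $n\ge3$, with an isolated critical point. Let $F$ range over all linear functions, and put $L=H_{n-1}(Q^a;\Z)^{\Z_r}$, a lattice independent of $a$.
\begin{enumerate}
\item There is a unique $\Psi\in MU_d(\mc B)\otimes L^{\otimes b}$ such that, for every strongly regular $P$ and every $\kappa$,
\[
[\mc M_P(\kappa)]=\Psi\cdot(\nabla_{\kappa_1}\otimes\dots\otimes\nabla_{\kappa_b}).
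\]
\item The correlation functions of \cite[(3.6)]{TX2}, restated in \cite[\S3.2]{TX4}, vanish whenever there is a broad insertion.
\end{enumerate}
\end{thm}

For the quintic with one broad marking, the $1280$ counts in every chamber are thus determined by one vector in a lattice of rank $204$. The vanishing in (2) comes from the pairing used in \cite{TX2}: states are converted into compact cycles and intersected with $\Psi$, and $L$ is the radical of the intersection form. The state space $H^{n-1}(Q^a;\Q)^{\Z_r}$ is dual to $L\otimes\Q$, so states can instead be evaluated directly on $\Psi$. By (1), this gives correlation functions that are independent of $P$ and retain all the counts. We do not compute $\Psi$ here.

To prove Theorem \ref{thmA} we switch off the superpotential far out on the broad ends and close them with discs. The centre of each disc is required to lie on a stable manifold. All wall-crossing then takes place in finite-dimensional Morse theory. We take the a priori bounds of \cite{TX1} as given, in the form for paths in which \cite{TX4} also uses them (Theorem \ref{input}).

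Several ideas are borrowed. Discs constrained by stable manifolds come from \cite{PSS}, and our use of isolating neighbourhoods follows Conley \cite{Co}. Circle invariance of Floer trajectories is classical for small Hamiltonians \cite{SZ}. Theorem \ref{thmB} uses instead the known fact that the Witten equation is a gradient flow in the circle direction as well \cite{Ha,GMW,DR}. The pencil argument in Section \ref{sec7} is close to one of Schnell \cite{Sc}.

Section \ref{sec2} contains the abstract framework. Section \ref{sec3} describes the setting and reduces Theorem \ref{thmA} to a statement about the capped equation. Section \ref{sec4} proves Theorem \ref{thmB} and the estimates on the ends. Sections \ref{sec5} and \ref{sec6} treat the capped equation, and Section \ref{sec7} proves Theorem \ref{thmC}.

\section{Euler Classes in Bordism}\label{sec2}

We shall meet neither isotropy nor nodal domains, so ordinary finite-dimensional reduction suffices (compare \cite{CMS}).

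Let $\mc X$ be a Banach manifold with smooth bump functions and a map to $\mc B$. Let $\mc F:\mc X\to\mc E$ be a smooth Fredholm section of index $m$. Let $f:\mc X\to N$ be continuous, let $S\subset N$ be closed, and suppose that
\[
\mc C=\mc F^{-1}(0)\cap f^{-1}(S)
\]
is compact. Assume that the index bundle over $\mc C$ has a stable complex structure.

Choose a bundle map $j:\mc X\times\C^k\to\mc E$ whose image spans the cokernel along $\mc C$. Near $\mc C\times\{0\}$, the set $U=\{(x,c):\mc F(x)=j(x,c)\}$ is a stably complex manifold of dimension $m+2k$. Take a compact neighbourhood $U'$ of $\mc C\times\{0\}$ in $U$ with smooth boundary, and a small generic $c_0$. By compactness, $f$ maps the boundary of $U'\cap\{c=c_0\}$ into $N\setminus S$. This manifold therefore defines
\[
e(\mc F,f)\in MU_m\big(\mc B\times(N,N\setminus S)\big).
\]
Two choices of $j$ are compared through their direct sum, so the class depends only on the germ of the data along $\mc C$. If $N=S$ is a point we write $e(\mc F)\in MU_m(\mc B)$.

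\begin{lemma}\label{euler}
\begin{enumerate}
\item Suppose the data are given on the slices of an open subset of $[0,1]\times\mc X$ and the total set $\mc C$ is compact. Then the classes at $0$ and $1$ agree.
\item If $\mc F=(\mc F',\mc F'')$ and the linearization of $\mc F''$ has a right inverse along $\mc C$, then $\mc F$ may be replaced by the restriction of $\mc F'$ to $(\mc F'')^{-1}(0)$.
\item Suppose $N$ is a manifold and $S$ is a finite disjoint union of closed, contractible, co-oriented submanifolds $S_\kappa$. Suppose $f$ is smooth and transverse to them, and let $D_\kappa$ be a normal disc of $S_\kappa$. Then
\[
e(\mc F,f)=\sum_\kappa e\big(\mc F|_{f^{-1}(S_\kappa)}\big)\times[D_\kappa].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), carry out the construction over $[0,1]$. For (2), choose $j$ with values in the target of $\mc F'$. For (3), choose $j$ to span also the cokernels of the restrictions. Then $f$ is transverse to $S$ on $U'\cap\{c=c_0\}$ for generic $c_0$. By excision, the class of this manifold is carried by tubular neighbourhoods of the preimages of the $S_\kappa$. These are products with $D_\kappa$, since $S_\kappa$ is contractible.
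\end{proof}

\section{The Wall-Crossing Formula}\label{sec3}

Let $\star$ be the critical point of $Q$. For broad $\gamma$, perturbations are pairs $(a,F)\in\C^*\times\mathbf V_\gamma$, where $\mathbf V_\gamma$ is a finite-dimensional space of $\gamma$-invariant holomorphic functions. For $\delta\in(0,1]$ put $W_P^\delta(p,x)=\delta^rW_P(p,\delta^{-1}x)$.

Following \cite[\S3.1]{TX2}, $P$ is \emph{regular} if each $W_P^\delta$ is Morse on $\tilde X_\gamma$ and has gradient bounded away from zero outside a compact set. It is \emph{strongly regular} if, in addition, the values of $W_P$ at its critical points in $\tilde X_\gamma$ have distinct imaginary parts.

Among the standing hypotheses of \cite{TX1,TX2,TX3}, we use the following directly.
\begin{enumerate}
\item[(H1)] $X$ is complete and symplectically aspherical.
\item[(H2)] Elements of $\mathbf V_\gamma$ are sums of homogeneous functions with bounded differentials. For each $a$, the non-regular $F$ lie in a proper analytic subset.
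\item[(H3)] If there is a narrow marking, the Hessian of $Q$ at $\star$ vanishes.
\end{enumerate}
By (H2), the set $\Omega_\gamma$ of regular perturbations is open, and the lower bound on the gradient is locally uniform in $(P,\delta)$. Also, derivatives of $W_P^\delta$ in $(P,\delta)$ grow at most linearly on $\tilde X$.

\subsection{The perturbed gauged Witten equation}

The unknowns are a connection $A$ with structure group $G=U(1)^2$, frames at the broad markings, and a section $u$ of the associated $\tilde X$-bundle. The equation is
\begin{equation}\label{gw}
\bar\partial_Au+\nabla\tilde{\mc W}_A(u)=0,\qquad *F_A+\mu^*(u)=0.
\end{equation}
We fix an even integer $q>2$ as Sobolev exponent and a small weight $\tau>0$. Norms are taken in a cylindrical metric. We use two features of \eqref{gw}; see \cite[\S2.4]{TX3} and \cite[\S4.1 and Fact 5.1]{TX4}.

\subsubsection*{Gauge fields}
Since $G$ is abelian, the identity component of the gauge group has a linear slice. The component group is generated by transformations that are trivial on the ends, and we choose the slice invariant under them. Gauge classes of connections and frames then form a Banach manifold $\mathbb A=\mathbb T\times\mc K$, where $\mathbb T$ is a compact torus and $\mc K$ is a closed space of $W^{1,q}_\tau$ forms. (Freezing the frames would only change $\mathbb T$.) We write $A$ for a point of $\mathbb A$. The vortex equation becomes
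\begin{equation}\label{vortex}
\mathbf c(A)+\nu\,\mu^*(u)=0.
\end{equation}
Here $\nu=O(e^{-s})$ on the ends, and the curvature $\mathbf c:\mc K\to L^q_\tau$ is an injective affine Fredholm map. In particular $\mathbf c$ is proper on $\mathbb A$.

\subsubsection*{The ends}
Let $\bS=\R/2\pi r\Z$. On an end with monodromy $\gamma=e^{2\pi\ii m/r}$, write $u$ in the given trivialization and put $v=e^{\ii mt/r}u$. This is a map $[0,\infty)\times\bS\to\tilde X$ with $v(s,t+2\pi)=\gamma v(s,t)$. All maps on cylinders will be equivariant in this sense. After a shift of $s$, the first equation in \eqref{gw} reads
\begin{equation}\label{end}
\partial_sv+J\partial_tv+\nabla\re W_P^{\delta(A)}(v)+E(\alpha(A),v)=0.
\end{equation}
The function $\delta:\mathbb A\to(0,1]$ is smooth. The term $\alpha(A)\in W^{1,q}_\tau$ is bounded and affine in $A$; it consists of the decaying part of the connection form and the function $h$ of \cite[Fact 5.1]{TX4}. The vector field $E$ depends smoothly on its arguments and on $(t,P,\delta)$, and it vanishes when $\alpha=0$. On a narrow end $W_P^\delta$ is replaced by $W$. A subscript $i$ will specify the end.

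\subsubsection*{Moduli spaces}
The space $\mc B$ consists of the pairs $(A,u)$ of class $B$ for which $u$ is continuous and every $v_i$ has a limit at infinity. The Banach manifold $\mc B_P(\kappa)$ consists of those of class $W^{1,q}_{\rm loc}$ for which $v_i$ tends to $\delta_i(A)\kappa_i$ in $W^{1,q}$ on broad ends, and to a point of $\C\times\{\star\}$ in $W^{1,q}_\tau$ on narrow ends. A solution is \emph{bounded} if it has finite energy and relatively compact image.

\begin{thm}[Tian--Xu]\label{input}
\begin{enumerate}
\item For regular $P$, every bounded solution of class $B$ lies in some $\mc B_P(\kappa)$. There \eqref{gw} defines a smooth Fredholm section $\mc F$, whose index $d$ is independent of $P$ and $\kappa$. Its zero set $\mc M_P(\kappa)$ is compact if $P$ is strongly regular.
\item As $P$ runs over a compact path of regular perturbations, the bounded solutions of class $B$ take values in one compact set, and their energy and $\sup|d_Au|$ are uniformly bounded.
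\end{enumerate}
\end{thm}

For (1) see \cite{TX1,TX3}. Part (2) comes from the energy bound and the compactness theorem \cite[Theorems 4.4 and 6.5]{TX1}. They are formulated there for a single perturbation and are applied to paths in \cite[\S3.2]{TX4}. We use the version for paths without reproving it.

Orientations of the $\Delta_{\kappa_i}$ determine a stable complex structure on the index bundle of $\mc F$ (Subsection \ref{orient}). We set $[\mc M_P(\kappa)]=e(\mc F)$. If $d=0$, its degree is the signed number of zeros of a transverse perturbation, which is the virtual cardinality of \cite{TX3}.

\subsection{Thimbles}

Let $\Lambda$ be a compact box with a smooth map to $\Omega_\gamma\times(0,1]$, and let $W_\lambda$, $\lambda\in\Lambda$, be the corresponding functions on $\tilde X_\gamma$. Consider the flows of $-\nabla\re W_\lambda$. Let $S\subset\Lambda\times\tilde X_\gamma$ be the set of points with bounded forward orbit, and $Z\subset S$ the union of the bounded complete orbits.

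\begin{lemma}\label{thimble}
\begin{enumerate}
\item $S$ is closed and $Z$ is compact.
\item For $M$ large and every $\lambda$, inclusion induces isomorphisms
\[
H_*(\tilde X_\gamma,\{\re W_\lambda\le-M\})\cong H_*(\tilde X_\gamma,\tilde X_\gamma\setminus S_\lambda)\cong H_*\big(\Lambda\times\tilde X_\gamma,(\Lambda\times\tilde X_\gamma)\setminus S\big).
\]
\item If the perturbation at $\lambda$ is strongly regular, $Z_\lambda$ is the critical set and $S_\lambda$ is the disjoint union of the stable manifolds. These are closed, contractible, and of real codimension $\ell_\gamma$. Hence the groups in (2) are concentrated in degree $\ell_\gamma$ and are free on the thimbles.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a fixed compact set we have $|\nabla\re W_\lambda|\ge c>0$. The part of an orbit lying there has length at most $c^{-1}$ times the drop of $\re W_\lambda$. By completeness, a forward orbit on which $\re W_\lambda$ is bounded below is bounded, and so converges to a critical point. Along orbits in $Z$ the drop is uniformly bounded. Thus $Z$ is bounded, and it is then closed.

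Choose $M$ so that all critical values have real part greater than $2-M$. The complement of $S$ consists of the points whose orbits enter $\{\re W_\lambda<-M\}$. It is open, and the flow retracts it fibrewise onto $\{\re W_\lambda\le-M\}$. Let $\beta$ be a cutoff supported in $[-M-1,-M+1]$ with $\beta(-M)=1$. The vector fields
\[
\partial_{\lambda_j}-\beta(\re W_\lambda)\,(\partial_{\lambda_j}\re W_\lambda)\,\frac{\nabla\re W_\lambda}{|\nabla\re W_\lambda|^2}
\]
have linear growth and are tangent to the level $-M$. Their flows trivialize the family of pairs over $\Lambda$. This proves (1) and (2).

The flow preserves $\im W_\lambda$. In the strongly regular case there are therefore no connecting orbits, and each stable manifold is the intersection of $S_\lambda$ with a level set of $\im W_\lambda$. The last assertion is the Thom isomorphism.
\end{proof}

Part (2) defines the parallel transport of $\sH_P$.

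\subsection{The capped equation}

Close each broad end by adding the origin of the coordinate $z=e^{-(s+\ii t)/r}$. Let $\hat{\mc B}$ be the Banach manifold of configurations of class $B$ for which each broad $v_i$ is an equivariant $W^{1,q}$ map on the disc. Narrow ends are treated as before. The values at the origins give submersions $\ev_i:\hat{\mc B}\to\tilde X_{\gamma_i}$.

For $T>0$, define $\hat{\mc F}_T$ by deleting, on the \emph{caps} $\{s>T\}$ of the broad ends, the last two terms on the left of \eqref{end} and the term $\nu\mu^*(u)$ of \eqref{vortex}. Solutions are holomorphic on the caps.

Modulo compact operators, the linearization is triangular. Its diagonal entries are a Cauchy--Riemann operator and the fixed operator $d\mathbf c$. It is thus linearly homotopic, through Fredholm operators, to the direct sum of a complex linear operator and $d\mathbf c$. Once we orient $\ind d\mathbf c$, this gives a stable complex structure on the index bundle.

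Let $P^\iota$, $\iota\in[0,1]$, be a smooth path of regular perturbations with strongly regular endpoints. Given $\delta_0>0$, put $N_i=[0,1]\times[\delta_0,1]\times\tilde X_{\gamma_i}$, with subsets $Z_i\subset S_i$ as above. Put
\[
N=\prod_{i=1}^bN_i,\qquad S=\prod_{i=1}^bS_i,\qquad f(\iota,A,u)=\big(\iota,\delta_i(A),\ev_i(u)\big)_{i=1}^b .
\]
The slice of $S$ at $\iota\in\{0,1\}$ is the disjoint union of closed contractible submanifolds $S_\kappa$, swept out by the products of stable manifolds as the $\delta_i$ vary. Sections \ref{sec4}--\ref{sec6} prove the following.

\begin{thm}\label{capped}
There are $\delta_0>0$ and, for every large integer $T$, an open set $\mc U_T\subset[0,1]\times\hat{\mc B}$ on which all $\delta_i>\delta_0$, such that:
\begin{enumerate}
\item the set $\mc C_T=\mc U_T\cap\hat{\mc F}_T^{-1}(0)\cap f^{-1}(S)$ is compact;
\item on the slice of $\mc U_T$ at $\iota\in\{0,1\}$, we have $e\big(\hat{\mc F}_T|_{f^{-1}(S_\kappa)}\big)=[\mc M_{P^\iota}(\kappa)]$ for every $\kappa$.
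\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume the path is smooth. By Lemma \ref{thimble}, $H_*(N,N\setminus S)$ is free and concentrated in degree $\ell=\sum\ell_{\gamma_i}$. It is identified with $\bigotimes_i\sH_{P_i^\iota}$ for each $\iota$, compatibly with parallel transport. Hence $MU_*(N,N\setminus S)$ is the free $MU_*$-module on this group, and
\[
MU_{d+\ell}\big(\mc B\times(N,N\setminus S)\big)=MU_d(\mc B)\otimes H_\ell(N,N\setminus S).
\]
By Theorem \ref{capped}(1) and Lemma \ref{euler}(1), the classes $e(\hat{\mc F}_T,f)$ at $\iota=0$ and $\iota=1$ agree in this group. A normal disc of $S_\kappa$ represents $\Delta_{\kappa_1}\otimes\dots\otimes\Delta_{\kappa_b}$. By Lemma \ref{euler}(3) and Theorem \ref{capped}(2), the two classes are therefore $\Psi(P^0)$ and $\Psi(P^1)$.
\end{proof}

\section{Solitons and Estimates on the Ends}\label{sec4}

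\subsection{Proof of Theorem \ref{thmB}}

Let $w$ be holomorphic on $\tilde X$, and let $\chi(s)$ be a bounded measurable real function. Suppose $v\in W^{1,q}_{\rm loc}$ solves
\begin{equation}\label{floer}
\partial_sv+J\partial_tv+\chi(s)\nabla\re w(v)+g=0,
\end{equation}
where $g$ is a vector field along $v$. Since $w$ is holomorphic,
\[
\langle\nabla\re w(v),J\partial_tv\rangle=-\partial_t\im w(v),
\]
and this integrates to zero over each circle. Pairing \eqref{floer} with $J\partial_tv$ gives, on every finite cylinder $[s_0,s_1]\times\bS$,
\begin{equation}\label{et}
\int|\partial_tv|^2=\int v^*\omega-\int\langle g,J\partial_tv\rangle.
\end{equation}
If $\chi=1$, pairing with $\partial_sv$ gives
\begin{equation}\label{es}
\int|\partial_sv|^2=\int v^*\omega-\Big[\int_{\bS}\re w(v)\,dt\Big]_{s_0}^{s_1}-\int\langle g,\partial_sv\rangle.
\end{equation}

\begin{prop}\label{bps}
Let $v$ solve \eqref{floer} on $\R\times\bS$ with $g=0$. If $v$ has relatively compact image and $\partial_tv\in L^2$, then $\partial_tv=0$.
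\end{prop}

\begin{proof}
There are sequences $s_k^\pm\to\pm\infty$ along which the lengths of the loops $v(s_k^\pm,\cdot)$ tend to zero. These loops bound discs whose areas tend to zero. Together with $v([s_k^-,s_k^+]\times\bS)$ the discs form a sphere, on which $\omega$ integrates to zero by (H1). So the right side of \eqref{et} tends to zero.
\end{proof}

A soliton is, by definition, a finite energy solution of \eqref{floer} with relatively compact image, where $w=W_P^\delta$, $\chi=1$ and $g=0$. By Proposition \ref{bps} it is independent of $t$. By equivariance it is then a gradient line in $\tilde X_\gamma$, that is, a BPS soliton. This proves Theorem \ref{thmB}.

Write $\Theta_k=[k,k+1]\times\bS$. The next lemma supplies the finite energy hypothesis.

\begin{lemma}\label{finite}
Let $K\subset\tilde X$ be compact and let $\epsilon$ be small in terms of $K$. Let $v$ solve \eqref{floer} on a half-cylinder, with values in $K$ and with $g\in L^2$. Suppose all loops $v(s,\cdot)$ have diameter at most $\epsilon$, and $\sup_k\|dv\|_{L^q(\Theta_k)}<\infty$. Then $\partial_tv\in L^2$. If $\chi=1$, then $dv\in L^2$.
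\end{lemma}

\begin{proof}
Every unit interval contains an $s$ for which $v(s,\cdot)$ has uniformly bounded length. Such a loop bounds a geodesic cone of uniformly bounded area. By (H1), $\int v^*\omega$ is uniformly bounded between any two such values of $s$. Apply \eqref{et}, \eqref{es} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A linear estimate}

Let $\gamma$ be a unitary operator on a Hermitian vector space, with $\gamma^r=1$. Let $H$ be conjugate linear, symmetric for the real inner product, and commute with $\gamma$. Assume that $H$ is invertible on the fixed subspace. Averaging over $\bS$ defines a projection $\Pi$ on equivariant maps, with values in that subspace. For measurable $\chi:\R\to[0,1]$, put
\[
D=\partial_s+\ii\partial_t+H\Pi+\chi(s)H(1-\Pi).
\]

\begin{lemma}\label{linear}
The operator $D:W^{1,q}\to L^q$ on $\R\times\bS$ is invertible. Moreover there are $\eta,\sigma,C>0$, independent of $\chi$ and locally uniform in $H$ and the metric, with the following property. Suppose that $\xi$ is defined for $s\ge0$, that $\sup_k\|\xi\|_{W^{1,q}(\Theta_k)}<\infty$, and that
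\[
|D\xi|\le\eta\,(|\xi|+|\Pi\xi|)+g .
\]
Then for $k\ge1$,
\begin{equation}\label{tail}
\|\xi\|_{W^{1,q}(\Theta_k)}\le Ce^{-\sigma k}\|\xi\|_{L^q(\Theta_0)}+C\sum_{j\ge0}e^{-\sigma|k-j|}\|g\|_{L^q(\Theta_j)}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $D$ commutes with $\Pi$. On the image of $\Pi$ it is $\partial_s+H$, which is invertible. Let $\xi$ have compact support and $\Pi\xi=0$. The operator $\ii H$ is symmetric, so $\langle H\xi,\ii\partial_t\xi\rangle=-\frac12\partial_t\langle\ii H\xi,\xi\rangle$. Also $\int\langle\partial_s\xi,\ii\partial_t\xi\rangle=0$. Hence
\[
\|D\xi\|_{L^2}^2=\|(\partial_s+\chi H)\xi\|_{L^2}^2+\|\partial_t\xi\|_{L^2}^2\ge r^{-2}\|\xi\|_{L^2}^2 .
\]
The same bound holds for the formal adjoint. So $D:W^{1,2}\to L^2$ is invertible, uniformly in $\chi$.

Now let $\xi$ be defined on $\R\times\bS$, with bounded $W^{1,q}$ norms on the $\Theta_k$. Apply the bound on $D^{-1}$ to $e^{-2\sigma|s-k|}\xi$. For small $\sigma$ the commutator term can be absorbed. The embedding $W^{1,2}\subset L^q$ and the interior estimate for $\partial_s+\ii\partial_t$ then give
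\begin{equation}\label{cell}
\|\xi\|_{W^{1,q}(\Theta_k)}\le C\sum_je^{-2\sigma|k-j|}\|D\xi\|_{L^q(\Theta_j)}.
\end{equation}
By Young's inequality, $D$ is bounded below on $W^{1,q}$. By the $L^2$ result and \eqref{cell}, its range contains all compactly supported elements of $L^q$. Thus it is invertible.

For \eqref{tail}, let $\beta(s)$ rise from $0$ to $1$ on $[0,1]$, and put $n_k=\|\beta\xi\|_{W^{1,q}(\Theta_k)}$. Then $\|D(\beta\xi)\|_{L^q(\Theta_j)}\le2\eta n_j+g_j$, where $g_j=\|g\|_{L^q(\Theta_j)}$, increased by $C\|\xi\|_{L^q(\Theta_0)}$ when $j=0$. Multiply \eqref{cell} for $\beta\xi$ by $e^{-\sigma|m-k|}$ and sum over $k$. This gives
\[
\sum_ke^{-\sigma|m-k|}n_k\le C'\sum_je^{-\sigma|m-j|}(2\eta n_j+g_j).
\]
The left side is finite. Taking $\eta=1/(4C')$ proves \eqref{tail}.
\end{proof}

We take $\tau$ smaller than the values of $\sigma$ obtained for narrow $\gamma$ and $H=0$.

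\begin{lemma}\label{narrow}
Let $K$ be compact and let $\epsilon$ be small in terms of $K$. Let $(A_k,v_k)$ solve \eqref{end} on a narrow end, with $v_k$ tending to a point of $\C\times\{\star\}$ in $W^{1,q}_\tau$. Suppose the $v_k$ take values in $K$, and their loops have diameter at most $\epsilon$ for $s\ge R$. If $A_k$ converges in $\mathbb A$ and $v_k$ converges in $W^{1,q}_{\rm loc}$, then $v_k$ converges in $\C\oplus W^{1,q}_\tau$ on the end.
\end{lemma}

\begin{proof}
Write $v_k=(p_k,x_k)$. For $s\ge R$ the distance from $x_k$ to $\gamma x_k$ is at most $\epsilon$, so $x_k$ is close to $\star$. Use a holomorphic chart at $\star$ in which $\gamma$ is linear. There $\Pi x_k=0$, and $|\nabla W|=O(|x|^2)$ on $K$ by (H3).

So Lemma \ref{linear} applies to $x_k$, with $H=0$ and $g=C|\alpha(A_k)|$. Since $\alpha(A_k)$ converges in $L^q_\tau$ and $\tau<\sigma$, the tails of the $x_k$ are uniformly small in $W^{1,q}_\tau$. Hence $x_k$ converges in that norm. By \eqref{end}, $(\partial_s+\ii\partial_t)p_k$ then converges in $L^q_\tau$. The Fredholm estimate for $\partial_s+\ii\partial_t$ gives the convergence of $p_k$.
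\end{proof}

\section{Compactness for the Capped Equation}\label{sec5}

In this section we prove Theorem \ref{capped}(1). No a priori bound for the capped equation is needed, because we isolate a compact set of its solutions. A \emph{genuine solution} will mean a bounded solution of \eqref{gw} of class $B$ for some $P^\iota$.

\subsection{The isolating neighbourhood}

We measure $du$ with reference connections, parametrized by $\mathbb T$, for which $|du|=|dv_i|$ on the ends. By Theorem \ref{input}(2) and \eqref{vortex}, the connections of genuine solutions are bounded, and hence so is $|du|$. The functions $\nu\mu^*(u)$ then form a precompact subset of $L^q_\tau$. Since $\mathbf c$ is proper, the connections form a precompact subset of $\mathbb A$. Choose $\delta_0>0$ so that $\delta_i(A)>2\delta_0$ for all of them.

Choose a $G$-invariant compact set $K$ whose interior contains the closure of the union of the images of genuine solutions and of the orbits in the $Z_i$. Choose $\epsilon$ as in Lemmas \ref{finite} and \ref{narrow}, and much smaller than the convexity radius on $K$.

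\begin{lemma}\label{loops}
There is an integer $R$ such that, for every genuine solution, all loops $v_i(s,\cdot)$ with $s\ge R$ have diameter less than $\epsilon/2$.
\end{lemma}

\begin{proof}
Otherwise there are genuine solutions with loops of diameter at least $\epsilon/2$ at points $s_k\to\infty$. Translate by $s_k$. A subsequence converges locally uniformly, and weakly in $W^{1,q}_{\rm loc}$, to a solution of \eqref{floer} on $\R\times\bS$ with $\chi=1$ and $g=0$. The limit takes values in $K$, and $\partial_tv\in L^2$ by the energy bound. It has a nonconstant loop, contradicting Proposition \ref{bps}.
\end{proof}

For an integer $T>R$, divide the capped surface into \emph{cells}. These are the complement of the ends, the cylinders $\Theta_k$ outside the caps, and the caps. A cap is given the flat metric of the coordinate $e^{-(s-T+\ii t)/r}$. Choose $C_0$ larger than twice the $L^q$ norm of the derivative, on any cell other than a cap, of any genuine solution or orbit in a $Z_i$. Define $\mc U_T$ by the open conditions
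\begin{enumerate}
\item[(U1)] $\delta_i(A)>\delta_0$ for all broad $i$;
\item[(U2)] the closure of the image of $u$ lies in the interior of $K$;
\item[(U3)] the supremum of $\|du\|_{L^q}$ over all cells is less than $C_0$;
\item[(U4)] $\sup_{s\ge R}\operatorname{diam}v_i(s,\cdot)<\epsilon$ on every end, caps included.
\end{enumerate}
Let $\mc C_T'\supset\mc C_T$ be defined like $\mc C_T$, but with weak inequalities and with $K$ in place of its interior.

\subsection{Limits of capped solutions}

\begin{lemma}\label{fixedT}
The set $\mc C_T'$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in $\mc C_T'$. After passing to a subsequence, $\iota_k$ and the $\mathbb T$-components of $A_k$ converge. By (U2), (U3) and the Rellich theorem, we may assume that $u_k$ converges uniformly on every cell. The moment map terms in the vortex equation then converge in $L^q_\tau$, so $A_k$ converges.

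In holomorphic charts of $\tilde X$, the first equation has the form $\bar\partial u_k=g_k$, where $g_k$ now converges in $L^q_{\rm loc}$. Hence $u_k$ converges in $W^{1,q}$ on every cell. Lemma \ref{narrow} gives convergence on the narrow ends. The condition $f\in S$ is closed by Lemma \ref{thimble}.
\end{proof}

\begin{prop}\label{limits}
Let $T_k\to\infty$ and $(\iota_k,A_k,u_k)\in\mc C'_{T_k}$.
\begin{enumerate}
\item A subsequence converges to a genuine solution. The connections converge in $\mathbb A$, and the sections converge in $W^{1,q}_{\rm loc}$ and in the weighted norm on the narrow ends.
\item Choose for each $k$ a cell on the $i$-th broad end, possibly the cap, so that these cells leave every compact set. Then a subsequence of the restrictions of $u_k$ converges in $W^{1,q}$ to a $t$-independent segment of an orbit in $Z_i$. For caps the limit is a constant in $Z_i$.
\end{enumerate}
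\end{prop}

\begin{proof}
(1) The proof of Lemma \ref{fixedT} gives a limit $(\iota,A,u)$ in the stated sense. It solves \eqref{gw} and satisfies the weak forms of (U1)--(U4). By Lemma \ref{finite}, $dv_i\in L^2$ on all ends. The remaining terms of the energy are then finite by the equation and the boundedness of $\mu(u)$. So the limit is a bounded solution.

To find its class, contract the loops with $s\ge R$ towards their centres of mass, which are fixed by $\gamma_i$. This shows that a configuration with small loops is homotopic to the one obtained from its restriction to $\{s\le R\}$ by coning off the boundary loops. These restrictions converge uniformly, so the limit has class $B$.

(2) Suppose first that the distance from the chosen cells to $s=T_k$ tends to infinity. After translation, the argument of Lemma \ref{fixedT} gives a limit on $\R\times\bS$. It solves \eqref{floer} with $\chi=1$ and $g=0$, because $\alpha(A_k)$ decays uniformly. By Lemma \ref{finite} and Proposition \ref{bps}, it is independent of $t$. It is thus a bounded complete orbit in $\tilde X_{\gamma_i}$.

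Otherwise we may assume that the distance is bounded, and we translate by $T_k$. The limit is defined on $(-\infty,0]\times\bS$ together with a cap. It solves \eqref{floer} with $\chi=\mathbf 1_{s\le0}$ and $g=0$, and the same two results show that it is independent of $t$. It therefore consists of a bounded backward orbit and a constant cap. The constant is the limit of $\ev_i(u_k)$. It lies in $S_i$, so its forward orbit is bounded too. Hence the whole orbit lies in $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capped}(1)]
By Lemma \ref{fixedT} it suffices to show that $\mc C_T'=\mc C_T$ for large $T$. Suppose there are elements of $\mc C'_{T_k}\setminus\mc C_{T_k}$ with $T_k\to\infty$. Pass to a subsequence as in Proposition \ref{limits}(1). By our choice of constants, (U1) holds for large $k$, and so do (U2)--(U4) on the narrow ends and on any fixed compact set. One of (U2)--(U4) must then fail on cells that escape along a broad end. This contradicts Proposition \ref{limits}(2), since orbits in $Z_i$ satisfy these conditions strictly.
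\end{proof}

\section{Comparison of the Two Equations}\label{sec6}

We now prove Theorem \ref{capped}(2). Fix $\iota\in\{0,1\}$ and $\kappa$, and write $P=P^\iota$.

\subsection{A homotopy on the ends}

Choose a holomorphic chart at each $\kappa_i$ in which $\gamma_i$ is linear. Composing with the action of $\delta^{-1}$ gives a chart at $\delta\kappa_i$. In it, the gradient of $\re W_{P_i}^\delta$ is
\[
V(y)=Hy+O(|y|^2),
\]
uniformly for $\delta\in[\delta_0,1]$. Since $W_{P_i}^\delta$ is holomorphic and is Morse on $\tilde X_{\gamma_i}$, the operator $H$ satisfies the assumptions of Lemma \ref{linear}. Choose $\rho$, much smaller than the radius of the chart, so that $|V(y)-Hy|\le\eta|y|$ for $|y|\le\rho$.

As $\mc M_P(\kappa)$ is compact, there is an integer $R'\ge R$ such that its elements satisfy $|v_i|<\rho/2$ for $s\ge R'$ on the broad ends. Let $\mc V\subset\mc B_P(\kappa)$ be defined by (U1)--(U4), with no caps, together with $\sup_{s\ge R'}|v_i|<\rho$ on the broad ends. It is an open neighbourhood of $\mc M_P(\kappa)$.

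For $T>R'$ and $\theta\in[0,1]$, define $\mc F_{T,\theta}$ by changing $\mc F$ on the parts $\{s>T\}$ of the broad ends. There we multiply $\nu\mu^*(u)$ by $\theta$ and replace \eqref{end} by
\begin{equation}\label{theta}
\partial_sv+\ii\partial_tv+\theta\big(V(v)+E(\alpha(A),v)\big)+(1-\theta)V(\Pi v)=0.
\end{equation}
Thus $\mc F_{T,1}=\mc F$. At infinity the linearization of \eqref{theta} tends to the invertible operator $D$ with $\chi=\theta$. So every $\mc F_{T,\theta}$ is Fredholm.

\begin{lemma}\label{homotopy}
For large $T$, the zero set of $\mc F_{T,\theta}$ in $[0,1]\times\mc V$ is compact. On the broad ends its elements satisfy
\begin{equation}\label{decay}
\|v_i\|_{W^{1,q}(\Theta_k)}\le C_1e^{-\sigma_1k}\qquad(k>R'),
\end{equation}
with $C_1,\sigma_1>0$ independent of $T$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\mc D_T$ be the set of zeros satisfying the weak forms of the conditions that define $\mc V$. By (U2) and the vortex equation, $\alpha(A)$ is uniformly bounded in $W^{1,q}_\tau$ on $\mc D_T$. Take $\chi=1$ for $s\le T$ and $\chi=\theta$ for $s>T$. For $s\ge R'$ the equation gives
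\[
|Dv_i|\le\eta\,(|v_i|+|\Pi v_i|)+C|\alpha(A)|.
\]
Now \eqref{decay} follows from Lemma \ref{linear}.

The proof of Lemma \ref{fixedT}, together with \eqref{decay}, shows that $\mc D_T$ is compact. It also shows that any sequence of elements of $\mc D_{T_k}$ with $T_k\to\infty$ has a subsequence converging in $\mc B_P(\kappa)$ to a point of $\mc M_P(\kappa)$. Hence $\mc D_T\subset[0,1]\times\mc V$ for large $T$.
\end{proof}

By Lemma \ref{euler}(1), $[\mc M_P(\kappa)]=e(\mc F_{T,0}|_{\mc V})$.

\subsection{Exchanging ends for caps}

For $\theta=0$, equation \eqref{theta} decouples. It says that $y=\Pi v$ is a negative gradient line in $\tilde X_{\gamma_i}$ converging to the origin, and that $v-y$ is holomorphic and decays. Therefore
\begin{equation}\label{exchange}
\hat v(s,t)=v(s,t)-y(s)+y(T),\qquad s\ge T,
\end{equation}
is a holomorphic cap with the same boundary loop as $v$. Its centre $y(T)$ lies on the stable manifold. Conversely, a small holomorphic cap with centre on the stable manifold determines $y$, and hence $v$. The correspondence is smooth in both directions.

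Let $\mc F''$ be the part of the first equation of $\mc F_{T,0}$ over the regions $\{s>T\}$ of the broad ends. Its linearization has a right inverse. On $\ker\Pi$ this follows from Lemma \ref{linear}, and on the image of $\Pi$ it is an asymptotically hyperbolic ordinary differential operator on a half-line. The corresponding part of $\hat{\mc F}_T|_{f^{-1}(S_\kappa)}$ is $\bar\partial$ on the caps. It has a right inverse with values vanishing at the centres.

Formula \eqref{exchange} identifies the zero sets of these two parts near configurations that are small for $s\ge T$. The remaining equations involve only $A$ and the restriction of $u$ to the complement of the caps, and they coincide. Linear interpolation between $v$ and $\hat v$ gives a homotopy between the two maps to $\mc B$. By Lemma \ref{euler}(2), it remains to match the compact zero sets and their stable complex structures.

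\begin{lemma}
For large $T$, formula \eqref{exchange} gives a bijection between the zeros of $\mc F_{T,0}$ in $\mc V$ and the points of $\mc C_T$ at $\iota$ with $f\in S_\kappa$.
\end{lemma}

\begin{proof}
For a zero in $\mc V$, the caps have $W^{1,q}$ norm $O(e^{-\sigma_1T})$ by \eqref{decay}. The capped configuration thus lies in $\mc U_T$.

For the converse, take any sequence $\hat u_k\in\mc C_{T_k}$ at $\iota$ with $f\in S_\kappa$ and $T_k\to\infty$. It suffices to show that, along a subsequence, $\hat u_k$ comes from a zero in $\mc V$. Pass to a subsequence converging to a genuine solution $u$.

Since $P$ is strongly regular, the slice of $Z_i$ at $\iota$ consists of critical points. Let $\rho'<\rho$ be small. By Proposition \ref{limits}(2), there is $R''\ge R'$ such that, for large $k$, the map $\hat v_{k,i}$ is within $\rho'$ of the critical set for $s\ge R''$, cap included. By connectedness it stays near a single critical point. That point is $\delta_i\kappa_i$, because the centre lies on its stable manifold, which is closed and contains no other critical point.

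It follows that $u\in\mc M_P(\kappa)$. By convergence, $|\hat v_{k,i}|<\rho$ also on $[R',R'']\times\bS$ for large $k$. Finally, the caps tend to $0$ in $W^{1,q}$ by Proposition \ref{limits}(2). The ends that replace them then tend to $0$ in $W^{1,q}$ as well, so the resulting configurations lie in $\mc V$.
\end{proof}

\subsection{Stable complex structures}\label{orient}

Consider a compact family of configurations $u$ in $\mc B_P(\kappa)$, and take $T$ large. Let $D_u$ be the linearization of $\mc F$. Let $D_u^T$ be obtained from it by using $\partial_s+\ii\partial_t+H\Pi$ on the regions $\{s>T\}$ of the broad ends, with no coupling to the gauge field there. By Lemma \ref{linear}, the segment from $D_u$ to $D_u^T$ consists of Fredholm operators.

The linear version of \eqref{exchange} identifies $\ind D_u^T$ with the index of the capped operator $\hat D_u$, restricted to sections whose values at the centres lie in the stable subspaces. Hence
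\[
\ind D_u\oplus\bigoplus_iT_{\kappa_i}\Delta_{\kappa_i}\cong\ind\hat D_u .
\]
The right side is stably complex, and the orientation of $\Delta_{\kappa_i}$ trivializes its tangent space up to homotopy. This defines the stable complex structure used for $[\mc M_P(\kappa)]$. It refines the usual orientation by capping. It is independent of $T$, since $D_u^T$ is norm continuous in the real parameter $T$.

Over the compact zero set of Lemma \ref{homotopy}, the linearization of $\mc F_{T,\theta}$ is likewise joined to $D_u^T$ by a Fredholm segment. So the structure extends over the homotopy. At $\theta=0$, the segment corresponds under \eqref{exchange} to moving the constraint at each centre from the tangent space of the stable manifold to the stable subspace. For large $T$ the constraint stays transverse to $T_{\kappa_i}\Delta_{\kappa_i}$, by \eqref{decay}. The structure at $\theta=0$ is therefore that of $\hat{\mc F}_T|_{f^{-1}(S_\kappa)}$. This completes the proof of Theorem \ref{capped}, and hence of Theorem \ref{thmA}.

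\section{Homogeneous Polynomials}\label{sec7}

Let $Q$ be as in Theorem \ref{thmC}. The only broad element is $\gamma=1$; write $\Omega=\Omega_1$. By (H2), the open map $\Omega\to\C^*$, $(a,F)\mapsto a$, has nonempty connected fibres. So $\Omega$ is connected and $\pi_1(\Omega)$ surjects onto $\pi_1(\C^*)$.

\subsection{Removing the Lagrange multiplier}

\begin{lemma}\label{lagrange}
There is an isomorphism of local systems
\[
\sH_P\cong H_{n-1}(Q^a,\{\re F\ll0\};\Z).
\]
For strongly regular $P$, it sends $\Delta_\kappa$ to the unstable manifold of $\kappa$ in $Q^a$, suitably oriented.
\end{lemma}

\begin{proof}
For a nonempty open convex set $D\subset\C$, put $U_D=Q^a\cap F^{-1}(D)$. The projection of the open set $W_P^{-1}(D)\subset\C\times\C^n$ to $\C^n$ has image $(\C^n\setminus Q^a)\cup U_D$, and its fibres are convex. A partition of unity gives a section, so the projection is a homotopy equivalence onto its image. For $D'\subset D$, the Thom isomorphism of $Q^a\subset\C^n$ now gives a natural isomorphism
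\[
H_{*+2}\big(W_P^{-1}(D),W_P^{-1}(D')\big)\cong H_*(U_D,U_{D'}).
\]
Take $D=\C$ and $D'=\{\re<-M\}$. The construction works equally well with parameters, so it commutes with parallel transport.

Next let $D$ be a horizontal strip containing only the critical value of $\kappa$, and let $D'=D\cap\{\re<-M\}$. On $Q^a$ we have $|d(F|_{Q^a})|(x)=\min_p|dW_P(p,x)|$, so this gradient is also bounded below at infinity. Both gradient flows preserve the preimage of the strip. By the proof of Lemma \ref{thimble}, the two groups are infinite cyclic and are generated by the respective thimbles. Naturality finishes the proof.
\end{proof}

\subsection{The invariant vectors}

\begin{prop}\label{invariants}
The group $H_{n-1}(Q^a;\Z)$ injects into $\sH_P$, and the subgroup of $\sH_P$ fixed by $\pi_1(\Omega)$ is $L$.
\end{prop}

\begin{proof}
Let $Y\subset\mathbb P^{n-1}$ be the hypersurface $Q=0$, of dimension $k=n-2$, and let $Y_F=Y\cap\{F=0\}$.

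\emph{Step 1. If $P$ is regular, then $\{F=0\}$ is a hyperplane transverse to $Y$.} Otherwise $F=-p_0\,dQ(x_0)$ for some $p_0\in\C$ and some $x_0\ne0$ with $Q(x_0)=0$. Choose $x_t\to x_0$ as $t\to\infty$, with $Q(x_t)=at^{-r}$. Then $dW_P\to0$ along the unbounded curve $(p_0t^{1-r},tx_t)$, contradicting regularity.

\emph{Step 2. An exact sequence.} The map $x\mapsto(F(x),x/F(x))$ identifies $Q^a\cap\{\re F<-M\}$ with
\[
\{(c,y):\ \re c<-M,\ F(y)=1,\ Q(y)=ac^{-r}\}.
\]
For small $\varepsilon\in\C$, the hypersurfaces $Q=\varepsilon F^r$ in $\mathbb P^{n-1}$ are smooth and transverse to $\{F=0\}$. By Ehresmann's theorem for pairs, their affine parts form a trivial family. So for large $M$ the set above is homotopy equivalent to $Y\setminus Y_F$, locally uniformly in $P$.

This is a smooth affine variety of dimension $k$. Its homology vanishes in degree $k+1$ and is torsion free in degree $k$. By Lemma \ref{lagrange} we obtain an exact sequence of local systems
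\begin{equation}\label{exact}
0\to H_{n-1}(Q^a;\Z)\to\sH_P\to H_k(Y\setminus Y_F;\Z).
\end{equation}

\emph{Step 3. The last term has no nonzero invariants.} By Step 1 and (H2), $\pi_1(\Omega)$ surjects onto the fundamental group of the space of hyperplanes transverse to $Y$. By Lefschetz duality, it suffices to show that $H_k(Y,Y_F;\Q)$ has no nonzero coinvariants under this group.

Choose a Lefschetz pencil through $Y_F$. We use the following classical facts \cite{La}.
\begin{itemize}
\item The thimbles $\Gamma_j$ of the pencil span $H_k(Y,Y_F;\Q)$.
\item The loop around the $j$-th singular member acts by $c\mapsto c\pm\langle\partial c,\partial\Gamma_j\rangle\Gamma_j$.
\item The vanishing cycles $\partial\Gamma_j$ are conjugate up to sign. They span the image of $\partial$, and the intersection form of $Y_F$ is nondegenerate on this image.
\end{itemize}
Here the image of $\partial$ is the primitive homology of a smooth hypersurface of degree $r$ in $\mathbb P^{n-2}$. Its dimension is
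\[
\frac{(r-1)^{n-1}+(-1)^{n-1}(r-1)}{r},
\]
which is positive for $r,n\ge3$. Thus every $\partial\Gamma_j$ is nonzero, and there is $c$ with $\langle\partial c,\partial\Gamma_j\rangle\ne0$. So every $\Gamma_j$ vanishes in the coinvariants, as required.

\emph{Step 4.} By \eqref{exact}, all invariant vectors lie in $H_{n-1}(Q^a;\Z)$. This local system is pulled back from $a\in\C^*$, where its monodromy is induced by $x\mapsto e^{2\pi\ii/r}x$. Its invariants are exactly $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

For $X=\C^n$, the space $\mc B$ is a vector bundle over $\mathbb A$. It is homotopy equivalent to the torus $\mathbb T$, so $MU_d(\mc B)$ is free abelian. Apply Theorem \ref{thmA} to loops that move one $P_i$ at a time. Then $\Psi(P)$ is fixed by $\pi_1(\Omega)$ acting on each factor separately. All factors are free abelian, so Proposition \ref{invariants} gives
\[
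\Psi(P)\in MU_d(\mc B)\otimes L^{\otimes b}.
\]
Since $\Omega$ is connected and $L$ is a constant subsystem, Theorem \ref{thmA} shows that $\Psi=\Psi(P)$ is independent of $P$. The stable manifolds $\nabla_\kappa$ are dual to the thimbles, so intersecting with them extracts the coefficients of $\Psi(P)$. Uniqueness holds because $L$ injects into $\sH_P$. This proves (1).

In \cite[(3.6)]{TX2}, broad states are represented by compact cycles $c_i\in H_{n-1}(Q^{a_i};\Q)^{\Z_r}$. The correlation function is zero by definition if $d\ne0$. If $d=0$ it is
\[
\sum_\kappa\#\mc M_P(\kappa)\prod_{i=1}^b(c_i\cdot\Delta_{\kappa_i}),
\]
with the thimbles taken in $Q^{a_i}$. By (1), this is the intersection of $c_1\otimes\dots\otimes c_b$ with an element of $L^{\otimes b}$.

Now $Q^a$ is the interior of the Milnor fibre of $Q$, and its monodromy $h$ is multiplication by $e^{2\pi\ii/r}$. Let $j$ be the map from the middle homology of the fibre to its homology relative to the boundary. Then $h_*-1=\mathrm{Var}\circ j$, and the variation operator $\mathrm{Var}$ is an isomorphism \cite[Chapter 2]{AGV}. Hence $L=\ker j$, so elements of $L$ have zero intersection with every compact cycle. This proves (2). \qed

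\end{document}
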